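# Stability and error estimates for the Runge–Kutta/Crank–Nicolson fractional step method for the Navier–Stokes equations with no-slip walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-stage Runge–Kutta/Crank–Nicolson fractional step method is analyzed in smooth two- and three-dimensional domains with no-slip walls. For the Stokes problem, the method is stable when the time step is below a threshold that depends only on the domain and the viscosity. For the Navier–Stokes equations, the velocity converges in $L^2$ with the optimal order two, uniformly in time, and the averaged pressure converges with order $3/2$. An example shows that the threshold cannot be removed.

## 1 Introduction

We prove stability and a priori error estimates for the three-stage Runge–Kutta/Crank–Nicolson (RK3/CN) fractional step method for incompressible flow. The method treats convection by a low-storage Runge–Kutta formula and diffusion by the Crank–Nicolson rule, and it corrects the pressure in each of its three substeps. It goes back to [10, 15, 17, 22] and is a standard integrator in the direct simulation of wall-bounded flows. We study it in the form given in [20, (12e)–(12h)] and [21, (4)–(8)]. Its accuracy is formally of second order. To our knowledge, its stability and convergence in the presence of walls have remained open.

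Pressure correction schemes descend from the projection method of Chorin and Temam [3, 18]; see the survey [6]. Their analysis is well developed for equal steps with one projection per step. Crank–Nicolson schemes are treated in [5, 16]. The rotational pressure update of [19] was studied by normal modes in [1] and by energy methods in [7]. For the BDF2 discretization of the Stokes problem, [7] gives order two for the velocity in $\ell^2(L^2)$ and order $3/2$ for its gradient and for the pressure. Other multistage splittings are constructed and tested in [4, 8].

These arguments do not cover RK3/CN, for two reasons. First, the discrete energy contains a pressure term weighted by the step, and this term telescopes only for equal steps. The same obstacle arises for artificial compression methods in [2], where it is removed by changing the method. The substeps of RK3/CN are in the ratio $8:2:5$, and the direct estimate allows the energy to grow by a factor 16 in every time step, however small. Second, the individual substeps are not second order consistent, and their defects do not satisfy the boundary conditions.

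We resolve the first difficulty by bounding a mean of two consecutive pressures by the viscous dissipation, with a constant close to one. This proves stability of RK3/CN, including adaptive steps that grow by at most 40% at a time. It also proves stability of the variable-step Crank–Nicolson rotational scheme for step ratios below $1+\sqrt2$. We resolve the second difficulty with a corrector that is periodic in the stage index and is estimated by duality. Finally, we construct a smooth duct in which RK3/CN has exponentially growing Stokes solutions for one value of the time step, although Crank–Nicolson pressure correction with equal steps is always stable. As in [5, 7, 16], space is kept continuous. The error estimates are for a constant time step, and their constants depend on the viscosity.

Section 2 states the problem and the scheme, and Section 3 proves stability. Sections 4 and 5 treat the errors in the velocity and the pressure. Section 6 gives the unstable example. A lifting lemma is proved in the Appendix.

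## 2 Model problem and time-discrete scheme

Let $\Omega\subset\mathbb R^d$, $d=2$ or $3$, be a bounded connected domain with $C^\infty$ boundary $\Gamma\neq\emptyset$. Some coordinate directions may be periodic, so that channels, pipes and ducts are included. We consider
$$
\partial_tu-\nu\Delta u+\operatorname{div}(u\otimes u)+\nabla p=f,\qquad \operatorname{div}u=0,\qquad u|_\Gamma=0,\qquad \int_\Omega p=0, \tag{1}
$$
for $0<t\le T$, with given $u(0)$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\|\cdot\|_{-1}$ for the norm dual to $\|\nabla\cdot\|$ on $H_0^1$. Let $L_0^2$ be the space of functions of mean zero, and set
$$H=\{v\in L^2:\operatorname{div}v=0,\ v\cdot n|_\Gamma=0\},\qquad V=H\cap H^1_0 .$$
Let $P$ be the orthogonal projection onto $H$ and $Q=I-P$. Let $\mathcal N$ be the inverse of the Neumann operator $-\Delta$ on $L_0^2$. For $v,w\in H_0^1$,
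$$
(\nabla v,\nabla w)=(\operatorname{curl}v,\operatorname{curl}w)+(\operatorname{div}v,\operatorname{div}w),\qquad \|Qv\|^2=(\mathcal N\operatorname{div}v,\operatorname{div}v). \tag{2}
$$
We use the following classical facts [18]. The operator $\mathcal N$ is bounded into $H^2$, the projection $P$ is bounded on $H^1$, and $\|q\|\le C\|\nabla q\|_{-1}$ for $q\in L_0^2$. For $Y\in L^2$, the solution $(Z,\Theta)\in V\times L_0^2$ of the Stokes problem satisfies
$$
-\Delta Z+\nabla\Theta=Y,\qquad \|Z\|_{H^2}+\|\nabla\Theta\|\le C\|Y\|. \tag{3}
$$

Let $k_0,k_1,\dots$ be positive steps, with $t_0=0$ and $t_{j+1}=t_j+k_j$. Given $(u_j,p_j)\in H\times L_0^2$ and $F_j\in H^{-1}$, one substep first computes $\tilde u_{j+1}$ from
$$
\frac{\tilde u_{j+1}-u_j}{k_j}-\nu\Delta m_j+\nabla p_j=F_j,\qquad m_j:=\frac{\tilde u_{j+1}+u_j}{2}\in H_0^1 . \tag{4}
$$
It then computes $\phi_j\in L_0^2$ and updates the velocity and the pressure:
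$$
k_j\Delta\phi_j=\operatorname{div}\tilde u_{j+1},\qquad \partial_n\phi_j|_\Gamma=0, \tag{5}
$$
$$
u_{j+1}=\tilde u_{j+1}-k_j\nabla\phi_j,\qquad p_{j+1}=p_j+\phi_j-\frac{\nu k_j}{2}\Delta\phi_j . \tag{6}
$$
The no-slip condition in (4) is imposed on the Crank–Nicolson average. This corresponds to applying the same Dirichlet Laplacian to $\tilde u_{j+1}$ and $u_j$, as is done on staggered grids.

In the RK3/CN method, a time step $\tau_n$ consists of the substeps $j=3n,3n+1,3n+2$, with
$$
k_j=\alpha_j\tau_n,\qquad F_j=g_j+\beta_j(g_j-g_{j-1}),\qquad g_j=f(t_j)-\operatorname{div}(u_j\otimes u_j). \tag{7}
$$
The coefficients have period three in $j$:
$$
(\alpha_0,\alpha_1,\alpha_2)=\Big(\frac8{15},\frac2{15},\frac13\Big),\qquad (\beta_0,\beta_1,\beta_2)=\Big(0,\frac{17}8,\frac54\Big). \tag{8}
$$
Thus $g_j$ has the usual weights $\frac8{15},\frac5{12},\frac34$, and $g_{j-1}$ has the weights $0,-\frac{17}{60},-\frac5{12}$.

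The problem and the scheme are invariant under the scaling $(t,u,p,f)\mapsto(\nu t,u/\nu,p/\nu^2,f/\nu^2)$. We therefore take $\nu=1$. For general viscosity, the restrictions on $k_j$ below apply to $\nu k_j$.

Set $s_j=2/k_j$. Since $\phi_j=-s_j\mathcal N\operatorname{div}m_j$, the substep (4)–(6) is the case $G_j=0$ of the system
$$
\frac{u_{j+1}-u_j}{k_j}+\operatorname{curl}\operatorname{curl}m_j+\nabla p_{j+1}=F_j, \tag{9}
$$
$$
2Pm_j=u_j+u_{j+1}, \tag{10}
$$
$$
p_{j+1}-p_j+(I+s_j\mathcal N)\operatorname{div}m_j=G_j, \tag{11}
$$
for $(u_j,m_j,p_j)\in H\times H_0^1\times L_0^2$. We call $(F_j,G_j)\in H^{-1}\times L_0^2$ the data. The system is uniquely solvable for any $(u_0,p_0)$, because it is (4)–(6) with $p_j$ replaced by $p_j+G_j$. Note that $\tilde u_{j+1}-u_{j+1}=2Qm_j$. By (10), $u_0\in H^1$ implies $u_j\in H^1$ for all $j$, so $g_j\in H^{-1}$ is well defined.

For $q\in L_0^2$ and $v\in H_0^1$, define
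$$
W_j=(I+s_j\mathcal N)^{-1},\qquad |q|_j^2=(W_jq,q),\qquad [v]_j^2=\|\nabla v\|^2+s_j\|Qv\|^2 .
$$
The norm $|\cdot|_j$ is the natural one for rotational schemes; see for instance [14]. From (2),
$$
[v]_j^2=\|\operatorname{curl}v\|^2+|W_j^{-1}\operatorname{div}v|_j^2,\qquad |(q,\operatorname{div}v)|\le|q|_j\,[v]_j . \tag{12}
$$
The spectral theorem gives, for $k_j\le1$,
$$
|q|_j\le\|q\|\le Ck_j^{-1/2}|q|_j,\qquad |q|_j\le k_j^{1/2}\|\nabla q\| . \tag{13}
$$
With the step ratio $r_j=k_j/k_{j-1}$, it also gives
$$
k_j|q|_j^2\le\max(1,r_j^2)\,k_{j-1}|q|_{j-1}^2 . \tag{14}
$$

## 3 Stability estimate for variable steps

We begin with a lifting that removes the tangential trace of a gradient. It is essential that the constant is close to one. In this respect the lemma resembles the Stokes pressure estimate of Liu, Liu and Pego [11]. The proof is in the Appendix.

**Lemma 1.** *For every $\epsilon>0$ there is $s_*=s_*(\Omega,\epsilon)$ with the following property. If $s\ge s_*$ and $\phi\in H^2$ satisfies $\partial_n\phi|_\Gamma=0$, then there is $\psi\in H^2\cap H_0^1$ such that $v=\nabla\phi+\operatorname{curl}\psi$ belongs to $H_0^1$ and*
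$$
\|\operatorname{curl}v\|^2+3s^2\|\psi\|^2\le(1+\epsilon)\big(\|\Delta\phi\|^2+s\|\nabla\phi\|^2\big).
$$

For a solution of (9)–(11), we write
$$
D_j=k_j\|\operatorname{curl}m_j\|^2,\qquad I_j=k_j|p_{j+1}-p_j|_j^2,\qquad \mathcal F_j=k_j\|F_j\|_{-1}^2,
$$
and, for $j\ge1$,
$$
\bar p_j=\frac{k_{j-1}p_j+k_jp_{j+1}}{k_{j-1}+k_j}.
$$

**Lemma 2.** *Let $0<\epsilon\le1$, $j\ge1$, $r_j\le3$ and $s_j\ge s_*(\Omega,\epsilon)$. Then*
$$
(k_{j-1}+k_j)|\bar p_j|_j^2\le(1+2\epsilon)(D_{j-1}+D_j)+C_\epsilon(\mathcal F_{j-1}+\mathcal F_j). \tag{15}
$$

*Proof.* Let $\phi=-\mathcal NW_j\bar p_j$. Then $\Delta\phi=W_j\bar p_j$ and $\|\Delta\phi\|^2+s_j\|\nabla\phi\|^2=|\bar p_j|_j^2$. Take $\psi$ and $v$ from Lemma 1 with $s=s_j$. We have
$$Pv=\operatorname{curl}\psi,\qquad(\bar p_j,\operatorname{div}v)=|\bar p_j|_j^2,\qquad\|\nabla v\|^2\le3|\bar p_j|_j^2 .$$
Multiply (9) at the indices $j-1$ and $j$ by $k_{j-1}$ and $k_j$, add, and test with $v$. By (10),
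$$
(u_{j+1}-u_{j-1},v)=2(m_j-m_{j-1},Pv)=2(\operatorname{curl}m_j-\operatorname{curl}m_{j-1},\psi).
$$
Therefore
$$
\begin{aligned}
(k_{j-1}+k_j)|\bar p_j|_j^2={}&k_{j-1}(\operatorname{curl}m_{j-1},\operatorname{curl}v-s_{j-1}\psi)+k_j(\operatorname{curl}m_j,\operatorname{curl}v+s_j\psi)\\
&-\langle k_{j-1}F_{j-1}+k_jF_j,v\rangle .
\end{aligned}
$$
Since $k_{j-1}s_{j-1}=k_js_j=2$, the cross terms cancel in
$$
k_{j-1}\|\operatorname{curl}v-s_{j-1}\psi\|^2+k_j\|\operatorname{curl}v+s_j\psi\|^2=(k_{j-1}+k_j)\big(\|\operatorname{curl}v\|^2+s_{j-1}s_j\|\psi\|^2\big).
$$
Moreover $s_{j-1}s_j=r_js_j^2\le3s_j^2$. The Cauchy–Schwarz inequality and Lemma 1 now give
$$
(k_{j-1}+k_j)^{1/2}|\bar p_j|_j\le\big((1+\epsilon)(D_{j-1}+D_j)\big)^{1/2}+\big(3(\mathcal F_{j-1}+\mathcal F_j)\big)^{1/2}.
$$
Squaring and applying Young's inequality yields (15). ∎

Define
$$
\theta(r)=\max\Big(0,\frac{r^2-1}{2r}\Big).
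$$

**Theorem 1.** *Let $0<\eta\le1$. There are $k_*>0$ and $C$, depending only on $\Omega$ and $\eta$, with the following property. Assume that all steps satisfy $k_j\le k_*$ and that*
$$
r_j\le3,\qquad \theta(r_j)+\theta(r_{j+1})\le2-\eta,\qquad j\ge1. \tag{16}
$$
*Then every solution of (9)–(11) satisfies, for all $J\ge1$,*
$$
\|u_J\|^2+\sum_{j<J}k_j\big([m_j]_j^2+|p_{j+1}|_j^2\big)\le C\Big(\|u_0\|^2+k_0|p_0|_0^2+\sum_{j<J}k_j\big(\|F_j\|_{-1}^2+|G_j|_j^2\big)\Big). \tag{17}
$$

*Proof.* Test (9) with $2k_jm_j$. Using (10) and $\operatorname{div}m_j=-W_j(p_{j+1}-p_j-G_j)$, we obtain
$$
\|u_{j+1}\|^2-\|u_j\|^2+k_j|p_{j+1}|_j^2-k_j|p_j|_j^2+2D_j+I_j=R_j, \tag{18}
$$
where $R_j=2k_j\langle F_j,m_j\rangle+2k_j(W_jp_{j+1},G_j)$. Summation gives
$$
\|u_J\|^2+\sum_{j<J}(2D_j+I_j)\le\|u_0\|^2+k_0|p_0|_0^2+\sum_{1\le j<J}X_j+\sum_{j<J}R_j, \tag{19}
$$
with $X_j=k_j|p_j|_j^2-k_{j-1}|p_j|_{j-1}^2$.

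If $r_j\le1$, then $X_j\le0$ by (14). Suppose that $r=r_j\in(1,3]$, and set $\gamma=1-r^{-2}$ and $\ell=r/(1+r)$. Then
$$X_j\le\gamma k_j|p_j|_j^2,\qquad p_j=\bar p_j-\ell(p_{j+1}-p_j),\qquad k_j=\ell(k_{j-1}+k_j).$$
Direct computation gives
$$
\gamma\ell^2=\frac{r-1}{r+1}\le\frac12,\qquad \frac{\gamma\ell}{1-\gamma\ell^2}=\theta(r).
$$
For $0<\epsilon\le1/4$, the Cauchy–Schwarz inequality gives
$$
\gamma|p_j|_j^2\le\frac{\gamma}{1-\gamma\ell^2/(1-\epsilon)}\,|\bar p_j|_j^2+(1-\epsilon)|p_{j+1}-p_j|_j^2 .
$$
Together with Lemma 2, this shows that in all cases
$$
X_j\le(\theta(r_j)+C\epsilon)(D_{j-1}+D_j)+(1-\epsilon)I_j+C_\epsilon(\mathcal F_{j-1}+\mathcal F_j),
$$
with an absolute constant $C$.

Choose $\epsilon$ so that $2C\epsilon\le\eta/2$, and set $k_*=\min(1,2/s_*(\Omega,\epsilon))$. By (16), each $D_j$ has a coefficient at most $2-\eta/2$ in the resulting bound for $\sum X_j$. Hence (19) becomes
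$$
\|u_J\|^2+\sum_{j<J}\Big(\frac\eta2D_j+\epsilon I_j\Big)\le\|u_0\|^2+k_0|p_0|_0^2+C\sum_{j<J}\mathcal F_j+\sum_{j<J}R_j . \tag{20}
$$
By (11) and (12),
$$k_j[m_j]_j^2\le D_j+2I_j+2k_j|G_j|_j^2 .$$
For $j\ge1$ we have $k_j|p_{j+1}|_j^2\le2k_j|\bar p_j|_j^2+2I_j$, to which Lemma 2 applies. For $j=0$ the same bound holds with $p_0$ in place of $\bar p_j$. Thus the left side of (17) is bounded by a multiple of the left side of (20) plus the right side of (17). The terms $R_j$ are then absorbed by Young's inequality. ∎

**Corollary 1.** *For sufficiently small steps, the estimate (17) holds in each of the following cases:*

1. *arbitrary steps with $\sup_jr_j<1+\sqrt2$;*
2. *the substeps $k_j=\alpha_j\tau_n$ of RK3/CN, with $\tau_{n+1}\le\frac75\tau_n$.*

*Proof.* The function $\theta$ is nondecreasing and $\theta(1+\sqrt2)=1$, which gives the first case. In the second case the successive ratios are $\frac14$, $\frac52$ and $\frac85\tau_{n+1}/\tau_n\le\frac{56}{25}$. Since $\theta(\frac14)=0$, $\theta(\frac52)=\frac{21}{20}$ and $\theta(\frac{56}{25})<\frac9{10}$, condition (16) holds with $\eta=\frac1{20}$. ∎

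## 4 Error estimate for the velocity

From now on $\tau_n=\tau$ is constant and small enough for Corollary 1. The norms $|\cdot|_j$ are then uniformly equivalent, as are the norms $[\cdot]_j$, and we omit the index. Constants are independent of $\tau$.

The leading consistency errors have the 3-periodic coefficients
$$
\sigma_j=\beta_j\alpha_{j-1}-\frac{\alpha_j}2,\qquad \kappa_j=\frac{\alpha_{j-1}+\alpha_j}2 .
$$
By (8), $(\sigma_0,\sigma_1,\sigma_2)=(-\frac4{15},\frac{16}{15},0)$, and so
$$
\alpha_0\sigma_0+\alpha_1\sigma_1+\alpha_2\sigma_2=0. \tag{21}
$$
We absorb these errors in a periodic solution of (9)–(11). A stationary Stokes corrector serves a similar purpose for an artificial compression scheme in [12]. The last step below is the duality argument with the Stokes problem, used for pressure correction schemes in [7, 13, 16].

For a 3-periodic sequence $\mu_j$, we write $\hat\mu_j=\mu_j-\mu_{j+1}+\mu_{j+2}$. Every 3-periodic solution $(w_j,\mu_j,\pi_j)$ of (10) satisfies
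$$
w_j=P\hat\mu_j,\qquad \hat\mu_j+\hat\mu_{j+1}=2\mu_j . \tag{22}
$$

**Lemma 3.** *Let $a\in L^2$, $b\in H^1\cap L_0^2$ and $\Lambda=\|a\|+\|\nabla b\|$. The system (9)–(11) with data $(\tau\sigma_ja,\ \tau\kappa_jb)$ has a unique 3-periodic solution $(w_j,\mu_j,\pi_j)$. It depends linearly on $(a,b)$ and satisfies*
$$
\|w_j\|+\|\mu_j\|\le C\tau^2\Lambda,\qquad [\mu_j]+|\pi_j|+\Big\|\sum_{l=0}^2\alpha_l\pi_{l+1}\Big\|\le C\tau^{3/2}\Lambda . \tag{23}
$$

*Proof. Step 1: periodic solutions.* Consider any 3-periodic data $(F_j,G_j)$. For a periodic solution, divide (17) by $J$ and let $J\to\infty$. This gives
$$
\max_j\big([\mu_j]+|\pi_j|\big)\le C\max_j\big(\|F_j\|_{-1}+|G_j|\big). \tag{24}
$$
Together with (22), this proves uniqueness.

For existence, fix $\tau$ and solve (9)–(11) with $u_0=0$ and $p_0=0$. Form the averages $u_l^{(n)}=n^{-1}\sum_{i<n}u_{3i+l}$, and likewise $m_l^{(n)}$ and $p_l^{(n)}$. They satisfy (9)–(11) for $l=0,1,2$. By (17), the averages of $m$ and $p$ are bounded in $H_0^1$ and $L^2$, and $\|u_{3n}\|+\|p_{3n}\|=O(n^{1/2})$. Hence $u_3^{(n)}-u_0^{(n)}\to0$ and $p_3^{(n)}-p_0^{(n)}\to0$. By (10),
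$$u_0^{(n)}+u_3^{(n)}=2P\big(m_0^{(n)}-m_1^{(n)}+m_2^{(n)}\big),$$
so the averages of $u$ are bounded as well. A weak limit is a periodic solution.

*Step 2: reduction of the force.* Let $(a_1,q_a)\in V\times L_0^2$ solve
$$a_1-\tau\Delta a_1+\nabla q_a=a .$$
Testing with $a_1$ and then applying (3) to $\tau a_1$ gives
$$
\|a_1\|+\tau^{1/2}\|\nabla a_1\|+\|\nabla q_a\|\le C\|a\| .
$$
By (21) there is a 3-periodic sequence $c_j$ with $c_{j+1}-c_j=\alpha_j\sigma_j$. We add a constant so that $\bar c_j=(c_j+c_{j+1})/2$ satisfies $\sum_{l=0}^2\alpha_l\bar c_l=0$. The triple
$$
w_j'=\tau^2c_ja_1,\qquad \mu_j'=\tau^2\bar c_ja_1,\qquad \pi_{j+1}'=\tau\sigma_jq_a
$$
satisfies (10). It also satisfies the bounds (23), by (13) and (21).

It remains to estimate the difference between the periodic solution and this triple. We denote the difference again by $(w_j,\mu_j,\pi_j)$. Its data are
$$
F_j=\tau^2(\bar c_j-\sigma_j)\Delta a_1,\qquad G_j=\tau\kappa_jb-\tau(\sigma_j-\sigma_{j-1})q_a .
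$$
They satisfy
$$
\|F_j\|_{-1}+|G_j|\le C\tau^{3/2}\Lambda,\qquad \sum_{l=0}^2\alpha_lF_l=0 .
$$
Thus (24) gives
$$
[\mu_j]+|\pi_j|\le C\tau^{3/2}\Lambda,\qquad\text{and hence}\qquad \|Q\mu_j\|\le C\tau^2\Lambda . \tag{25}
$$

*Step 3: the oscillation.* Test (9) with $k_j(\hat\mu_{j+1}-\hat\mu_j)$. By (22), (12) and (25),
$$
\|w_{j+1}-w_j\|^2\le k_j\big(\|F_j\|_{-1}+\|\nabla\mu_j\|+C|\pi_{j+1}|\big)\,[\hat\mu_{j+1}-\hat\mu_j]\le C\tau^4\Lambda^2 .
$$
Since $2P(\mu_{j+1}-\mu_j)=w_{j+2}-w_j$, we conclude with (25) that $\|\mu_{j+1}-\mu_j\|\le C\tau^2\Lambda$.

*Step 4: the mean.* Let $\bar\mu=\sum_{l=0}^2\alpha_l\mu_l$ and $\bar\pi=\sum_{l=0}^2\alpha_l\pi_{l+1}$. Summing (9) with the weights $\alpha_l$ gives
$$
\operatorname{curl}\operatorname{curl}\bar\mu+\nabla\bar\pi=0 .
$$
Hence $\|\bar\pi\|\le C\|\nabla\bar\mu\|\le C\tau^{3/2}\Lambda$. Let $(Z,\Theta)$ solve (3) with $Y=\bar\mu$. Since $Z\in V$, we have $(\nabla Z,\nabla\bar\mu)=(\operatorname{curl}Z,\operatorname{curl}\bar\mu)=0$. Therefore
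$$
\|\bar\mu\|^2=(\nabla\Theta,Q\bar\mu)\le C\|\bar\mu\|\,\tau^2\Lambda .
$$
The weights $\alpha_l$ sum to one, so Step 3 gives $\|\mu_j\|\le C\tau^2\Lambda$. The bound for $w_j$ follows from (22). ∎

Let $\tau=T/N_T$ and $t_{j+1/2}=t_j+k_j/2$.

**Theorem 2.** *Assume that*
$$
u\in C^2([0,T];H^2)\cap C^3([0,T];L^2),\qquad p\in C^2([0,T];H^1),\qquad f\in C^2([0,T];L^2).
$$
*Let $u_0=u(0)$ and $\|\nabla(p_0-p(0))\|\le C_0\tau$. There are $\tau_0>0$ and $C$ such that, for $\tau\le\tau_0$, the RK3/CN method (4)–(8) satisfies*
$$
\max_{1\le j\le3N_T}\big(\|u_j-u(t_j)\|+\|\tilde u_j-u(t_j)\|\big)\le C\tau^2,
$$
$$
\Big(\sum_{j<3N_T}k_j\|\nabla(m_j-u(t_{j+1/2}))\|^2\Big)^{1/2}\le C\tau^{3/2}.
$$

*Proof.* In this proof, $O(\tau^2)$ refers to the norm $\|\cdot\|_{-1}$ for the first datum and to $|\cdot|$ for the second.

*Step 1: consistency.* Let $g(t)=f(t)-\operatorname{div}(u(t)\otimes u(t))$, so that $g\in C^2([0,T];L^2)$. Define
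$$
U_j=u(t_j),\qquad M_j=\frac{U_j+U_{j+1}}2,\qquad \Pi_{j+1}=p(t_{j+1/2}),\qquad \Pi_0=p(0)-\frac\tau6\partial_tp(0).
$$
By Taylor's theorem, $(U_j,M_j,\Pi_j)$ solves (9)–(11) with data
$$
\big(g(t_{j+1/2})+O(\tau^2),\ \ \tau\kappa_j\partial_tp(t_j)+O(\tau^2)\big).
$$
The force (7) can be written as
$$
F_j=g(t_{j+1/2})+\tau\sigma_jg'(t_j)+B_j+O(\tau^2),
$$
where
$$
B_j=(1+\beta_j)\big(g_j-g(t_j)\big)-\beta_j\big(g_{j-1}-g(t_{j-1})\big).
$$
Terms with index $-1$ do not occur, since $\beta_0=0$.

*Step 2: the corrector.* Let $(w_j(t),\mu_j(t),\pi_j(t))$ be the solution in Lemma 3 for $(a,b)=(g'(t),-\partial_tp(t))$. By linearity, this triple and its derivative in $t$ satisfy (23) with $\Lambda\le C$. Define
$$
w_j^*=w_j(t_j),\qquad \mu_j^*=\frac{\hat\mu_j(t_j)+\hat\mu_{j+1}(t_{j+1})}2,\qquad \pi_{j+1}^*=\pi_{j+1}(t_j),\qquad \pi_0^*=\pi_0(0).
$$
By (22), this triple satisfies (10) exactly. Furthermore,
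$$
\|w_{j+1}^*-w_{j+1}(t_j)\|\le C\tau^3,\qquad [\mu_j^*-\mu_j(t_j)]+|\pi_j^*-\pi_j(t_j)|\le C\tau^{5/2}.
$$
Using (12), we see that it solves (9)–(11) with data
$$
\big(\tau\sigma_jg'(t_j)+O(\tau^2),\ \ -\tau\kappa_j\partial_tp(t_j)+O(\tau^2)\big).
$$
Consequently the remainders
$$
e_j=u_j-U_j-w_j^*,\qquad \tilde e_j=m_j-M_j-\mu_j^*,\qquad q_j=p_j-\Pi_j-\pi_j^*
$$
solve (9)–(11) with data $(B_j+O(\tau^2),\,O(\tau^2))$. By (13) and (23),
$$\|e_0\|^2+k_0|q_0|^2\le C\tau^4 .$$
By (22) and the boundedness of $P$ on $H^1$, we also have $\|w_j^*\|_{H^1}\le C\tau^{3/2}$.

*Step 3: the nonlinear term.* Let $E_j=u_j-U_j=e_j+w_j^*$. Since $u$ is bounded, interpolation gives
$$
\|g_j-g(t_j)\|_{-1}\le C\|E_j\|+C\|E_j\|_{L^4}^2\le C\|E_j\|+C\|E_j\|^{1/2}\|E_j\|_{H^1}^{3/2}.
$$
We show by induction that
$$
\|E_j\|\le K\tau^2,\qquad \|E_j\|_{H^1}\le K\tau, \tag{26}
$$
for a constant $K$ chosen below and all $\tau$ with $K^2\tau^{1/2}\le1$. We have $E_0=0$. Suppose that (26) holds for $j<J\le3N_T$. For these indices,
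$$\|E_j\|^{1/2}\|E_j\|_{H^1}^{3/2}\le K^2\tau^{5/2}\le\tau^2,$$
and hence $\|B_j\|_{-1}\le C(\|e_j\|+\|e_{j-1}\|+\tau^2)$. Here $C$ does not depend on $K$. Theorem 1 and the discrete Gronwall inequality yield
$$
\|e_J\|^2+\sum_{j<J}k_j\big([\tilde e_j]^2+|q_{j+1}|^2\big)\le C\tau^4 . \tag{27}
$$
Since $e_{j+1}=2P\tilde e_j-e_j$,
$$
\|e_J\|_{H^1}\le\|e_0\|_{H^1}+C\sum_{j<J}\|\nabla\tilde e_j\|\le C\tau^{3/2}+C\tau^{-1}\Big(\sum_{j<J}k_j\|\nabla\tilde e_j\|^2\Big)^{1/2}\le C\tau .
$$
Adding $w_J^*$, we obtain $\|E_J\|\le C_1\tau^2$ and $\|E_J\|_{H^1}\le C_1\tau$, with $C_1$ independent of $K$ and $J$. The choice $K=C_1$ closes the induction.

Finally, $\tilde u_{j+1}-u_{j+1}=2Q(\tilde e_j+\mu_j^*)$. Its $L^2$ norm is at most $C\tau^2$, by (23) and (27). The gradient estimate follows from (23), (27) and $\|\nabla(M_j-u(t_{j+1/2}))\|\le C\tau^2$. ∎

The order two is optimal. For the channel flow $u=e^{-\pi^2t}\sin(\pi x_2)\,\mathbf e_1$ with $0<x_2<1$, the scheme reduces to the Crank–Nicolson rule for a scalar equation.

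## 5 Error estimate for the pressure

The first order defects of the stages cancel in the weighted average
$$
p^{n+1/2}=\alpha_0p_{3n+1}+\alpha_1p_{3n+2}+\alpha_2p_{3n+3}.
$$

**Theorem 3.** *Under the assumptions of Theorem 2,*
$$
\max_{j\le3N_T}\|p_j-p(t_j)\|\le C\tau,\qquad \Big(\tau\sum_{n<N_T}\big\|p^{n+1/2}-p((n+\tfrac12)\tau)\big\|^2\Big)^{1/2}\le C\tau^{3/2}.
$$

*Proof.* Recall that $p_j=\Pi_j+\pi_j^*+q_j$. By (13) and (27),
$$\sum_jk_j\|q_{j+1}\|^2\le C\tau^3,$$
and in particular $\|q_{j+1}\|\le C\tau$. By (13) and (23), $\|\pi_j^*\|\le C\tau$. This proves the first estimate.

For the second, Taylor's theorem gives
$$\Big\|\sum_{l=0}^2\alpha_l\Pi_{3n+l+1}-p\big((n+\tfrac12)\tau\big)\Big\|\le C\tau^2 .$$
By (13) and (23) for the time derivative of the corrector, $\|\pi_{3n+l+1}^*-\pi_{l+1}(n\tau)\|\le C\tau^2$. The last bound in (23) then gives $\|\sum_l\alpha_l\pi^*_{3n+l+1}\|\le C\tau^{3/2}$. Combining these bounds with the one for $q_j$ completes the proof. ∎

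## 6 Instability for large time steps

For equal steps and zero data, (18) shows that $\|u_j\|^2+k_j|p_j|_j^2$ is nonincreasing, whatever the step size. The unequal substeps of RK3/CN destroy this unconditional stability.

**Theorem 4.** *For every $\nu>0$ and $\tau>0$ there is a periodic duct $\Omega=(\mathbb R/L\mathbb Z)\times\Sigma$, with a smooth bounded connected cross-section $\Sigma\subset\mathbb R^2$, in which (4)–(6) with $k_j=\alpha_j\tau$ and $F_j=0$ has a solution satisfying*
$$
\max_{0\le l\le2}\|u_{3n+l}\|\ge(4/3)^n\qquad\text{for all }n\ge0 .
$$

*Proof.* By scaling we may take $\nu=1$ and $\tau=15$, so that $(k_0,k_1,k_2)=(8,2,5)$. Let $A$ be the Dirichlet operator $-\Delta$ on $\Sigma$. In this proof a bar denotes the mean over $\Sigma$, and all spaces are complex.

*Step 1: a reduced recursion.* With $T_j=s_j(s_j+A)^{-1}$, consider the following recursion for $w_j\in L^2(\Sigma)$ with $\bar w_j=0$ and $g_j\in\mathbb C$:
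$$
m_j=T_j(w_j-g_j/s_j),\qquad w_{j+1}=2m_j-w_j-2\bar m_j,\qquad g_{j+1}=g_j+s_j\bar m_j . \tag{28}
$$
Let $\varrho$ be the spectral probability measure of $A$ for the constant function. On the cyclic subspace of that function, (28) is a recursion in $L^2(\varrho)$. There $T_j$ is multiplication by $s_j/(s_j+\lambda)$, and the bar is integration against $\varrho$. In this form (28) makes sense for any probability measure on $[0,\infty]$.

Take first $\varrho_\infty=\frac14\delta_0+\frac34\delta_\infty$. Write $w_j=(3y_j,-y_j)$ for the values at $0$ and $\infty$. Then (28) becomes
$$
\begin{pmatrix}y_{j+1}\\ g_{j+1}\end{pmatrix}=\frac14\begin{pmatrix}2&-k_j\\ 6/k_j&3\end{pmatrix}\begin{pmatrix}y_j\\ g_j\end{pmatrix}.
$$
The product over one time step is
$$
\frac1{64}\begin{pmatrix}-145/4&31\\ 111/4&-357/5\end{pmatrix}.
$$
Its characteristic polynomial $z^2+\frac{2153}{1280}z+\frac{27}{64}$ is negative at $z=-\frac43$. Hence there is an eigenvalue $z_0<-\frac43$.

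*Step 2: dependence on the measure.* Let $|z|>1$ and $(g_0,g_1,g_2)\in\mathbb C^3$, and set $g_{j+3}=zg_j$. Since $|2T_j(\lambda)-1|\le1$, the scalar recursion
$$
w_{j+1}=(2T_j(\lambda)-1)w_j-k_jg_jT_j(\lambda)-k_j(g_{j+1}-g_j)
$$
has exactly one solution with $w_{j+3}=zw_j$. This solution is linear in $(g_0,g_1,g_2)$, continuous in $\lambda\in[0,\infty]$ and analytic in $z$. It solves (28) precisely when
$$s_j\bar m_j=g_{j+1}-g_j,\qquad j=0,1,2 .$$
Indeed, these equations imply $\bar w_{j+1}=-\bar w_j$, and then $\bar w_j=0$ because $z\ne-1$.

The three equations form a linear system for $(g_0,g_1,g_2)$. Its determinant $d_\varrho(z)$ is analytic for $|z|>1$ and vanishes there exactly at the eigenvalues of the three-stage map. If $\varrho\to\varrho_\infty$ weakly, then $d_\varrho\to d_{\varrho_\infty}$ locally uniformly. The point $z_0$ is an isolated zero of $d_{\varrho_\infty}$. By Hurwitz's theorem, (28) has an eigenvalue of modulus greater than $\frac43$ for every $\varrho$ sufficiently close to $\varrho_\infty$.

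*Step 3: the cross-section.* Let $B_R$ be the disc of radius $R$ centered at the origin of the $(x_2,x_3)$ plane. Choose smooth bounded connected domains, each a disc with a long thin tail, such that
$$
B_R\subset\Sigma_R\subset B_{R+1}\cup\{|x_3|<1/R\},\qquad |\Sigma_R|/|B_R|\to4\quad\text{as }R\to\infty .
$$
For fixed $s>0$, the corresponding measures satisfy
$$
\int\frac{s}{s+\lambda}\,d\varrho_R=\frac1{|\Sigma_R|}\max_{w\in H_0^1(\Sigma_R;\mathbb R)}\int_{\Sigma_R}\big(2w-w^2-s^{-1}|\nabla w|^2\big).
$$
The choice $w=\min(1,(R-|x|)_+)$ gives the lower bound $\frac14-o(1)$.

For the upper bound, the part of $\Sigma_R$ with $|x_2|\le R+1$ has area $(1+o(1))|B_R|$, and the integrand is at most one. On the remaining part, Poincaré's inequality in $x_3$ bounds the integral by $CsR^{-2}|\Sigma_R|$. Thus the limit is $\frac14$ for every $s>0$.

The functions $s/(s+\lambda)$ and the constants span a dense subspace of $C[0,\infty]$. Hence $\varrho_R\to\varrho_\infty$ weakly. We fix $\Sigma=\Sigma_R$ with $R$ so large that (28) has an eigenvalue $z_1$ with $|z_1|>\frac43$.

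*Step 4: long waves in the duct.* Let $\xi=2\pi/L$ and $\nabla_\xi=(i\xi,\partial_2,\partial_3)$. Consider
$$
u_j=e^{i\xi x_1}w_j,\qquad p_j=e^{i\xi x_1}\big((i\xi)^{-1}g_j+q_j\big),
$$
with $(w_j,g_j,q_j)\in L^2(\Sigma)^3\times\mathbb C\times L_0^2(\Sigma)$. Omitting the index $j$, a substep maps $(w,g,q)$ to $(w^+,g^+,q^+)$, where
$$
\begin{aligned}
m&=(s+\xi^2+A)^{-1}(sw-g\mathbf e_1-\nabla_\xi q),\\
w^+&=P_\xi(2m-w),\qquad g^+=g+(s+\xi^2)\bar m_1,\\
q^+&=q-\big(I+s(\xi^2-\Delta_N)^{-1}\big)\big(\nabla_\xi\cdot m-i\xi\bar m_1\big).
\end{aligned}
$$
Here $\Delta_N$ is the Neumann Laplacian on $L_0^2(\Sigma)$, and $P_\xi$ is the orthogonal projection onto the complement of $\mathbb C\mathbf e_1\oplus\nabla_\xi(H^1\cap L_0^2)$.

These formulas define bounded operators for all real $\xi$. They are continuous in operator norm at $\xi=0$. For $P_\xi$ this holds because $\nabla_\xi$ is norm continuous and bounded below on $H^1\cap L_0^2$. Let $\mathcal M_\xi$ be the product of the three substeps.

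At $\xi=0$, the states with $q=0$ and $w$ parallel to $\mathbf e_1$ and of mean zero evolve by (28). So $z_1$ is an eigenvalue of $\mathcal M_0$. Moreover, each substep at $\xi=0$ differs by a compact operator from
$$
(w,g,q)\mapsto(-P_0w,\ 0,\ q-Sq),\qquad S=-\nabla_0\cdot(s+A)^{-1}\nabla_0 .
$$
This map is a contraction, since $0\le S\le I$. Therefore $z_1$ is an isolated eigenvalue of finite algebraic multiplicity. Such eigenvalues persist under perturbations that are small in norm [9, Ch. IV, §3.5]. For large $L$, the operator $\mathcal M_\xi$ thus has an eigenvalue $z$ with $|z|>\frac43$.

The velocity of an eigenvector lies in the range of $P_\xi$. It therefore generates a nonzero solution of (4)–(6) with $(u_{j+3},p_{j+3})=z(u_j,p_j)$. The velocities do not all vanish. Otherwise (10) would give $\operatorname{curl}m_j=0$, and (9) would give $p_{j+1}=0$ for all $j$. The real part of this solution, suitably normalized, has the stated growth. ∎

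## 7 Appendix

*Proof of Lemma 1.* If $d=2$, we regard all fields as three-dimensional fields that do not depend on the third coordinate. We may assume that $\phi$ has mean zero and that $s\ge1$.

Let $\rho$ be the distance to $\Gamma$. For small $\delta$, normal coordinates $(y,\rho)$ identify $\{\rho<\delta\}$ with $\Gamma\times(0,\delta)$. Fix a smooth cutoff $0\le\chi(\rho)\le1$ that equals one near zero and is supported in $[0,\delta)$. Below, $C$ depends only on $\Omega$, while $C_\delta$ may also depend on $\delta$.

Give $\mathcal Z=\Gamma\times(0,\infty)$ the product metric, with $L^2$ norm $\|\cdot\|_{\mathcal Z}$ and Laplacian $\mathcal L=\partial_\rho^2+\Delta_\Gamma$. In the collar, the Euclidean and product metrics differ by a smooth term of size $O(\rho)$. Thus volumes and lengths agree up to factors $1+O(\rho)$. The difference $\Delta-\mathcal L$ is the sum of a second order operator with coefficients $O(\rho)$ and a first order operator.

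Let $Y_i$ be an orthonormal basis of $L^2(\Gamma)$ with $-\Delta_\Gamma Y_i=\xi_i^2Y_i$. Set
$$
\lambda_i=(\xi_i^2+s)^{1/2},\qquad a_i=\int_\Gamma\phi\,Y_i,\qquad \mathcal S=2\sum_i\lambda_i\xi_i^2a_i^2 .
$$

*Step 1: a trace bound.* Expand $\chi\phi=\sum_i\varphi_i(\rho)Y_i$, and let $h_i=\xi_i^2\varphi_i-\varphi_i''$. Since $\varphi_i(0)=a_i$ and $\varphi_i'(0)=0$, integration by parts gives
$$
\lambda_ia_i=\int_0^\infty(h_i+s\varphi_i)e^{-\lambda_i\rho}\,d\rho .
$$
Multiply by $\xi_i$ and apply the Cauchy–Schwarz inequality. With norms in $L^2(0,\infty)$,
$$
\xi_i\lambda_i|a_i|\le\frac{\xi_i\|h_i\|+s\xi_i\|\varphi_i\|}{(2\lambda_i)^{1/2}}\le\Big(\frac{\lambda_i}2\Big)^{1/2}\big(\|h_i\|^2+s\xi_i^2\|\varphi_i\|^2\big)^{1/2}.
$$
Squaring and summing gives
$$\mathcal S\le\|\mathcal L(\chi\phi)\|_{\mathcal Z}^2+s\|\nabla_\Gamma(\chi\phi)\|_{\mathcal Z}^2 .$$
The Neumann estimate $\|\phi\|_{H^2}\le C\|\Delta\phi\|$ and Poincaré's inequality yield
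$$
\|\mathcal L(\chi\phi)\|_{\mathcal Z}\le(1+C\delta)\|\Delta\phi\|+C_\delta\|\nabla\phi\| .
$$
Since $\chi$ depends only on $\rho$, we also have $\|\nabla_\Gamma(\chi\phi)\|_{\mathcal Z}\le(1+C\delta)\|\nabla\phi\|$. Therefore
$$
\mathcal S\le\big(1+C\delta+C_\delta s^{-1}\big)\big(\|\Delta\phi\|^2+s\|\nabla\phi\|^2\big). \tag{29}
$$

*Step 2: the lifting.* Define
$$
\Phi=\sum_{\xi_i>0}a_ie^{-\lambda_i\rho}Y_i,\qquad \zeta=\rho\nabla_\Gamma\Phi,\qquad \psi=\nabla\rho\times\nabla(\chi\rho\Phi)=\chi\rho\,\nabla\rho\times\nabla\Phi,
$$
and extend $\psi$ by zero. Elliptic estimates on $\Gamma$ give, for $l=0,1,2$,
$$
\|\zeta\|_{H^l(\mathcal Z)}^2\le C\sum_i\lambda_i^{2l-3}\xi_i^2a_i^2\le Cs^{l-2}\mathcal S . \tag{30}
$$
We can write $\psi=\chi\mathcal T\zeta$, where $\mathcal T(y,\rho)$ is a smooth family of linear maps on the tangent spaces of $\Gamma$ that are isometric at $\rho=0$. Hence $\psi\in H^2\cap H_0^1$. As a cross product of two gradients, $\psi$ is divergence free. On $\Gamma$,
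$$
\operatorname{curl}\psi=\nabla\rho\times(\nabla\rho\times\nabla_\Gamma\Phi)=-\nabla_\Gamma\phi=-\nabla\phi .
$$
Thus $v=\nabla\phi+\operatorname{curl}\psi$ belongs to $H_0^1$, and $\operatorname{curl}v=-\Delta\psi$.

Commuting $\Delta$ with $\chi\mathcal T$, and $\Delta_\Gamma$ with $\nabla_\Gamma$, produces only terms with at most one derivative of $\zeta$. Consequently,
$$
\big\|\Delta\psi-\chi\mathcal T\nabla_\Gamma\mathcal L(\rho\Phi)\big\|\le C\delta\|\zeta\|_{H^2(\mathcal Z)}+C_\delta\|\zeta\|_{H^1(\mathcal Z)}\le\big(C\delta+C_\delta s^{-1/2}\big)\mathcal S^{1/2}. \tag{31}
$$
For the principal part, note that
$$\mathcal L\big(\rho e^{-\lambda_i\rho}Y_i\big)=(s\rho-2\lambda_i)e^{-\lambda_i\rho}Y_i .$$
Since $s\le\lambda_i^2$,
$$
\int_0^\infty\big((s\rho-2\lambda_i)^2+3s^2\rho^2\big)e^{-2\lambda_i\rho}\,d\rho=2\lambda_i-\frac s{\lambda_i}+\frac{s^2}{\lambda_i^3}\le2\lambda_i .
$$
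Hence
$$\|\nabla_\Gamma\mathcal L(\rho\Phi)\|_{\mathcal Z}^2+3s^2\|\zeta\|_{\mathcal Z}^2\le\mathcal S .$$
With (31), this gives
$$
\|\operatorname{curl}v\|^2+3s^2\|\psi\|^2\le\big(1+C\delta+C_\delta s^{-1/2}\big)\mathcal S .
$$
Combine this with (29), choose $\delta$ small, and then choose $s_*$ large. ∎
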